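# Randomization as a Substitute for Commitment

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much is commitment worth in a large Sender-Receiver game? Measuring shares of preferences as Kamenica and Lin (2025) do, we show that it is typically worth almost nothing. Suppose that there are at least fifteen actions and that the prior is within a bounded factor of uniform. As the game grows in either dimension, the share of preferences for which an exact cheap-talk equilibrium gives Sender nearly his ideal payoff tends to one. With a mediator, four actions suffice and three do not. Randomization is essential: in games with many actions and states, the best partitional equilibrium falls well short, and we find the limit distribution of its payoff. We also settle a question of Kamenica and Lin. As the number of actions grows, the share of preferences for which commitment is worth exactly nothing vanishes, uniformly over state spaces and priors.

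*Keywords*: Bayesian persuasion; cheap talk; mediation; random games

*JEL Codes*: C72, D82, D83

## 1 Introduction

Commitment is hard to come by. A Sender who wants it must build an institution or a reputation, and whether that is worthwhile depends on how much commitment adds to his payoff. This paper determines how much it typically adds in large finite games.

Our starting point is Kamenica and Lin (2025). They show that, generically, Sender gains from commitment exactly when his optimal experiment must randomize. They also count the preferences for which he gains. With $k$ actions and many states, commitment has no value for a share of about $k^{-k}$. With fifteen actions, that share is below $10^{-17}$. It is natural to infer that cheap talk is a poor replacement for commitment in any rich environment.

We show that this inference is wrong. With at least fifteen actions, almost every large game has a cheap-talk equilibrium in which Sender does nearly as well as if he chose the action himself (Theorem 1). The game may be large because it has many actions, many states, or both. The equilibrium is exact, and the two players' preferences are drawn independently. We require only that the prior be within a bounded factor of uniform.

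Some condition on the number of actions is needed. With two or three actions and many states, the share of preferences for which commitment is worth little is essentially the share for which it is worth nothing, namely $1/4$ or $1/27$. A mediator does not change this. From four actions on, a mediator brings Sender close to his ideal payoff (Theorem 2).

What replaces commitment is randomization. With many actions and states, the number of partitional equilibrium outcomes that use $s\ge2$ actions is asymptotically Poisson with mean $1/s!$ (Theorem 3). In about 49% of such games, no partitional equilibrium improves on babbling.

Finally, Kamenica and Lin ask whether commitment is almost always valuable if the number of actions tends to infinity before, or together with, the number of states. It is (Theorem 4). With many actions, then, the value of commitment is almost always positive and almost always small.

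### Illustrative example

There are two equally likely states, $\omega\in\{0,1\}$, and five actions. Receiver's utility is $1-(a-\omega)^2$. Sender's utility is as follows.

| | $a=0.1$ | $a=0.3$ | $a=0.5$ | $a=0.7$ | $a=0.9$ |
|---|---|---|---|---|---|
| $\omega=0$ | 0.8 | 1 | 0 | 0.8 | 1 |
| $\omega=1$ | 0.8 | 1 | 0 | 1 | 0.8 |

Full revelation is not an equilibrium, because Sender would lie in state $0$. Without randomization, cheap talk therefore yields $0$. With commitment, Sender's unique optimum induces beliefs $2/5$ and $4/5$, followed by actions $0.3$ and $0.7$, and yields $0.99$. In state $0$ he is not indifferent between these actions, so commitment is valuable.

Now let Sender report the state correctly with probability $4/5$. After either report, Receiver is indifferent between two adjacent actions. Let her toss a fair coin. Each report then gives Sender $0.9$ in each state, so we have an equilibrium. Randomization recovers most of the gain from commitment.

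This example was designed to work. Theorem 1 says that a large game almost always contains some arrangement that works.

### Related literature

We compare cheap talk (Crawford and Sobel 1982) with Bayesian persuasion (Kamenica and Gentzkow 2011). The closest paper is Kamenica and Lin (2025), whose model and notion of shares we adopt. Their main results concern whether the value of commitment is zero. They show by example that a small value of commitment neither implies nor follows from a small value of randomization under commitment.

Other comparisons rely on special structure. Lipnowski (2020) shows that commitment has no value in finite games where Sender's indirect utility is continuous. Lipnowski and Ravid (2020) treat state-independent preferences. Titova and Zhang (2025) approximate the commitment payoff with verifiable messages, two actions and many states. Arieli et al. (2025) show that, generically, stochastic cheap-talk outcomes are inefficient. Our equilibria show that the inefficiency can be very small.

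In random normal-form games, the number of pure equilibria is asymptotically Poisson (Goldberg, Goldman and Newman 1968; Powers 1990), while mixed equilibria are numerous in expectation (McLennan and Berg 2005). Bárány, Vempala and Vetta (2007) find mixed equilibria using random polytopes. Godfrey-Smith and Martínez (2013) sample small Sender-Receiver games by computer.

Two of our arguments borrow from geometry and probability. The proof of Proposition 3 uses Schmidt's (1975) idea that many small caps can be removed independently from a round convex set. The proof of Theorem 2(i) adapts the multiscale lower bound of Ajtai, Komlós and Tusnády (1984) for random matchings.

## 2 Set-up and definitions

#### Preferences, priors, and shares

There is a set $A$ of $k\ge2$ actions and a set $\Omega$ of $n\geq 2$ states, with an interior common prior $\mu_0$. Sender (he) knows the state and Receiver (she) chooses the action. An *environment* is a pair of utility functions $u_S,u_R:A\times\Omega\to[0,1]$.

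The *share* of a set of environments is its Lebesgue measure. Equivalently, it is the probability of the set when all $2kn$ payoffs are independent and uniform. Along a sequence of games, a claim holds *with high probability* (w.h.p.) if its share tends to one.

Fix $\kappa\ge1$ throughout. A prior is *balanced* if $1/\kappa\le n\mu_0(\omega)\le\kappa$ for every $\omega$.

#### Cheap talk, mediation, and persuasion

The message set $M$ is finite and has more than $\max\{k,n\}$ elements. Strategies are maps $\sigma:\Omega\to\Delta M$ and $\rho:M\to\Delta A$. A *cheap-talk equilibrium* is a pair of mutual best responses. It is *partitional* if $\sigma$ is deterministic.

An *outcome* is a map $\pi:\Omega\to\Delta A$. It is *obedient* if
$$\sum_\omega\mu_0(\omega)\pi(a|\omega)\,[u_R(a,\omega)-u_R(a',\omega)]\ge0\quad\text{for all }a,a'.$$
It is *truthful* if, in each state $\omega$, Sender weakly prefers $\pi(\cdot|\omega)$ to every $\pi(\cdot|\omega')$. A mediator can implement exactly the outcomes that are obedient and truthful (Myerson 1982).

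We write $U^I$ for Sender's highest expected utility over all outcomes, his *ideal payoff*. We write $U^P$, $U^M$, $U^C$ and $U^{\rm part}$ for the corresponding maxima over obedient outcomes, mediated outcomes, cheap-talk equilibria and partitional equilibria. Thus
$$U^{\rm part}\le U^C\le U^M\le U^P\le U^I.$$
The *value of commitment* is $U^P-U^C$.

## 3 Value of commitment in large games

We begin with the main result.

**Theorem 1.** *For every $\varepsilon>0$ there is an $N$ with the following property. If $k\ge15$, $k+n\ge N$ and the prior is balanced, then*
$$U^C\ge U^I-\varepsilon$$
*in a share of environments of at least $1-\varepsilon$. In these environments the value of commitment is at most $\varepsilon$.*

A game can be large in three ways, and each needs its own construction. We describe them here and give all proofs in the Appendix.

*Many actions, few states.* Many pairs of actions leave Receiver indifferent at some belief concentrated on two states. Sender's payoffs from these pairs are independent of Receiver's. Some of the pairs therefore fit together as in the example.

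*Many actions, many states.* Choose $s$ pure actions and one lottery over two more. There are about $k^{s+2}/s!$ choices, and each designated action is a best response with probability about $1/k$. The factor $1/s!$ makes equilibria with large $s$ unlikely. But the weight in the lottery is a free parameter. As it moves, states switch messages and Receiver's best responses change many times. Each change is a new chance of an equilibrium, and the number of chances eventually exceeds $s!$ by any factor.

*Few actions, many states.* This is the hardest case. Suppose Sender simply names his ideal action. Receiver's payoff differences, summed over the states that send a given message, are of order $\sqrt n$ and have random signs. She obeys every message with probability only about $k^{-k}$. A committed Sender could repair this by reassigning a few states, but under cheap talk he will not send a message that he dislikes.

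We reassign states by offering *auxiliary messages*. A lottery just outside the convex hull of those already available attracts only a handful of states. If Receiver can be made indifferent given those states, she is willing to play it. The states that leave then change her incentives at two existing messages by a bounded amount.

Many such lotteries are needed, and a menu of pure actions has no room for them. So we replace that menu with a nearby one that is round. With fifteen actions, we set one aside and split the rest into two groups of seven. Each group supports a five-dimensional surface of lotteries, on which we place a grid of mesh $h=n^{-1/14}$.

A grid message pools about $h^{-9}$ states, so its incentive error is about $h^{-4.5}$. It borders all $h^{-5}$ messages of the other grid, and each border has room for an auxiliary message. Since $5>4.5$, there are enough to correct every error. A few indifferent states then make the correction exact.

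We add two comments. First, in this last case approximate equilibria are easy to find, since Receiver's loss from obeying is of order $n^{-1/2}$. The next section shows that an approximate equilibrium need not have an exact one nearby. Second, the theorem concerns Sender's best equilibrium, and it gives no useful bound on $N$.

## 4 Value of commitment with few actions

We now ask how many actions are needed. For mediated communication the answer is exactly four.

**Theorem 2.** *Fix $k$, and let $n\to\infty$ with balanced priors.*

*(i) If $k\ge4$, then for every $\varepsilon>0$, w.h.p. $U^M\ge U^I-\varepsilon$.*

*(ii) If $k\in\{2,3\}$, then for every $\eta>0$ there is an $\varepsilon>0$ such that, for all large $n$, the share of environments with $U^P-U^M\le\varepsilon$ is at most $k^{-k}+\eta$.*

Part (ii) applies to cheap talk as well, since $U^C\le U^M$. It is tight, because $U^P=U^C$ in a share of at least $k^{-k}$ (Kamenica and Lin 2025, Theorem 3).

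The threshold comes from dimension. Sender's preference over lotteries is a point on a sphere of dimension $k-2$. With three actions these points lie on a circle, and a truthful outcome moves monotonically around a polygon. Such an outcome is too rigid to track the noise in Receiver's payoffs. With four actions, a truthful outcome can be perturbed at many scales at once, and the gains from these scales add up without bound.

We do not know whether unmediated cheap talk suffices when $4\le k\le14$.

## 5 Value of randomization in large games

The equilibria behind Theorem 1 are mixed. The next result shows that this is unavoidable.

**Theorem 3.** *Let $k,n\to\infty$ at any rates, with balanced priors. The numbers of partitional equilibrium outcomes that use $s=2,3,\dots$ actions converge jointly to independent Poisson variables with means $1/s!$. Moreover, $U^{\rm part}$ converges in distribution to $s^*/(s^*+1)$, where $s^*$ is a positive integer with*
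$$\Pr(s^*\le s)=\exp\Big(-\sum_{t>s}\frac1{t!}\Big).$$

In the limit, $U^{\rm part}$ equals the babbling payoff of $1/2$ in a share $e^{2-e}\approx0.49$ of environments. It is at most $3/4$ in about 95% of them. By contrast, $U^C$ tends to $1$.

For intuition, note that a partitional equilibrium outcome is determined by the set of actions it uses. There are about $k^s/s!$ sets of size $s$, and Receiver obeys each with probability $k^{-s}$.

## 6 Is commitment almost always valuable?

The value of commitment is small, but it is rarely zero.

**Theorem 4.** *As $k\to\infty$, the share of environments with $U^P=U^C$ tends to zero, uniformly over all $n\ge2$ and all interior priors.*

This settles both limits left open by Kamenica and Lin. By their results, commitment can have no value only if a partitional equilibrium is an optimal experiment. Such an equilibrium is unlikely to use many actions. Meanwhile, Receiver can be induced to take many different actions by beliefs on just two states. Sender is likely to prefer one of these to his equilibrium action in both states, and with commitment he can exploit it.

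## A Appendix

### A.1 Notation and terminology

We treat the environment as random, ignore null events, and assume $\varepsilon<1/2$. Positive constants $c,C$ may change from line to line and depend only on quantities held fixed. We write $X=O_P(\sqrt n)$ if $X/\sqrt n$ is bounded in probability.

We use the inequalities of Chernoff, Hoeffding (also in its maximal form) and Paley–Zygmund. We also use Harris's inequality: an increasing and a decreasing event in independent variables are negatively correlated.

In $\mathbb R^A$, let $e_a$ be a coordinate vector, $\mathbf 1_G$ the indicator of $G\subseteq A$, and $\mathbf 1=\mathbf 1_A$. Define
$$\theta_\omega=u_S(\cdot,\omega)-\tfrac12\mathbf 1,\qquad r_\omega=n\mu_0(\omega)\big(u_R(\cdot,\omega)-\tfrac12\mathbf 1\big).$$
We call $\theta_\omega$ the *type* of state $\omega$. All these vectors are independent. Under a balanced prior, $r_\omega$ is uniform on a centered cube with side between $1/\kappa$ and $\kappa$.

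The *score* of message $m$ is $R_m=\sum_\omega\sigma(m|\omega)r_\omega$. A strategy $\sigma$ and a menu of lotteries $(x_m)$ form an equilibrium if two conditions hold:

- each state uses only messages that maximize $\theta_\omega\cdot x_m$;
- each $x_m$ is supported on the largest coordinates of $R_m$.

Any remaining messages are assigned a lottery from the menu. For $Z\subseteq\Omega$, write $Y_a(Z)=\sum_{\omega\in Z}r_\omega(a)$. The *best response to $Z$* is the action that maximizes $Y_a(Z)$.

### A.2 Preliminary lemmas

For $a\in S\subseteq A$, let $\Omega^S_a$ be the set of states in which $a$ is Sender's favorite in $S$. Call a nonempty $S$ *self-enforcing* if, for each $a\in S$, the set $\Omega_a^S$ is nonempty and $a$ is the best response to it. The case $S=A$ of the next lemma is the calculation behind Kamenica and Lin's $k^{-k}$.

**Lemma 1.** *Partitional equilibrium outcomes correspond one-to-one to self-enforcing sets, with Sender obtaining his favorite action in the set in every state. Given $u_S$, the probability that $S$ is self-enforcing is at most $k^{-|S|}$.*

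*Proof.* Almost surely, Sender has no ties and the best response to every nonempty set is unique. In a partitional equilibrium Receiver is therefore pure on path. If $S$ is the set of on-path actions, the states that induce $a$ are exactly $\Omega^S_a$. Adding Receiver's constraints over the messages that induce $a$ shows that $S$ is self-enforcing. Conversely, a self-enforcing set gives an equilibrium with one message per action. Finally, best responses to disjoint nonempty sets are independent and uniform on $A$. ∎

The next lemma is a weak form of the fact that a random polygon has many vertices (Rényi and Sulanke 1963).

**Lemma 2.** *Fix two states $\omega,\omega'$, a number $\lambda_0\in(0,1]$ and an integer $J\ge1$. As $k\to\infty$, w.h.p. more than $J$ actions are each uniquely optimal for Receiver at some belief on $\{\omega,\omega'\}$ with $\mu(\omega')/\mu(\omega)\in(0,\lambda_0]$.*

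*Proof.* Represent action $a$ by the point $(x,y)=(1-u_R(a,\omega),1-u_R(a,\omega'))$. At odds $\lambda$, Receiver minimizes $x+\lambda y$. Consider the odds $\lambda_0k^{-j/(2J)}$ for $j=0,\dots,J$.

For each of them and large $k$, the triangle $x+\lambda y\le\sqrt{\lambda/k}\,\log k$ lies in the unit square and has area $(\log k)^2/(2k)$. W.h.p. it contains a point, and hence the optimum. The triangles for $\lambda'<\lambda$ intersect in an area of at most $(\log k)^2\sqrt{\lambda'/\lambda}/k=o(1/k)$. So w.h.p. no action lies in two triangles. ∎

**Lemma 3.** *Let $k,n\to\infty$ with balanced priors, and put $L=\sqrt{n\min\{n,\log k\}}$, so that $L/\sqrt n\to\infty$. Let $Z\subseteq\Omega$ be determined by $u_S$.*

*(i) If $|Z|\ge c_0n$ w.h.p., then $\max_aY_a(Z)\ge cL$ w.h.p., where $c$ depends only on $c_0$ and $\kappa$.*

*(ii) If a random action $a$ is selected without using $u_R$ on $Z$, then $Y_a(Z)=O_P(\sqrt n)$.*

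*(iii) Suppose that, given $Z$, $u_R$ and a random action $a$, the set $Z'$ retains each state of $Z$ independently with probability $q$. Then $Y_a(Z')=qY_a(Z)+O_P(\sqrt n)$.*

*Proof.* Parts (ii) and (iii) follow from the conditional mean and variance. For (i), split $Z$ into $m=\lfloor c_1\min\{n,\log k\}\rfloor$ nearly equal groups, with $c_1\le c_0$. By symmetry and Paley–Zygmund, the sum over each group exceeds $c\sqrt{n/m}$ with probability at least an absolute constant $c_2$. So $Y_a(Z)\ge c\sqrt{nm}$ with probability at least $c_2^m$, which exceeds $k^{-1/2}$ if $c_1$ is small. These events are independent across the $k$ actions. ∎

### A.3 Proof of Theorem 1

A sequence of games with $k+n\to\infty$ has a subsequence along which $n$ is fixed, or $k$ is fixed, or both diverge. So Theorem 1 follows from the three propositions below. Priors are balanced throughout.

#### A.3.1 Many actions, few states

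**Proposition 1.** *If $n\ge2$ is fixed and $k\to\infty$, then w.h.p. $U^C\ge1-\varepsilon$.*

*Proof.* Index the states cyclically. Call $(b,b')$ an *$i$-pair* if these are distinct actions that are both optimal for Receiver at a belief on $\{\omega_i,\omega_{i+1}\}$ with odds $\lambda_i=\mu(\omega_{i+1})/\mu(\omega_i)\le1/(2\kappa^2)$.

Actions that are consecutively optimal as the odds increase form such pairs. By Lemma 2, the number of disjoint $i$-pairs tends to infinity in probability. For any fixed $N$, we can therefore w.h.p. select $N$ systems $(b_i,b_i')_{i\le n}$ of $i$-pairs, with all $2nN$ actions distinct. The selection uses only $u_R$.

Call a system *good* if, for each $i$:

- in state $\omega_i$, Sender gets at least $1-\varepsilon/3$ from $b_i$ and at most $1-\varepsilon$ from $b'_i$;
- in state $\omega_{i+1}$, both actions give him a payoff in $[1-\varepsilon,1-\varepsilon/3]$;
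- in every other state, both give him at most $1/2$.

The systems are good independently, with a fixed positive probability. Since $N$ is arbitrary, w.h.p. one of them is good.

Take a good system. Let message $i$ induce $b_i$ with probability $t_i$ and $b'_i$ otherwise. For each $t_{i-1}\in[0,1]$, a unique $t_i\in[0,1]$ makes state $\omega_i$ indifferent between messages $i-1$ and $i$, and it depends continuously on $t_{i-1}$. The composition of these maps around the cycle has a fixed point. At that point, messages $i-1$ and $i$ are optimal in state $\omega_i$ and yield at least $1-\varepsilon$.

It remains to induce the odds $\lambda_i$. We need positive numbers $y_i$ with $y_{i+1}=\mu_0(\omega_{i+1})-\lambda_iy_i$. The right side maps $[0,\kappa/n]^n$ into $[1/(2\kappa n),\kappa/n]^n$, so Brouwer's theorem gives a solution. Send message $i$ with mass $y_i$ from $\omega_i$ and mass $\lambda_iy_i$ from $\omega_{i+1}$. ∎

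#### A.3.2 Many actions, many states

**Proposition 2.** *If $k,n\to\infty$, then w.h.p. $U^C\ge1-\varepsilon$.*

Fix $s$ with $1/(s+1)<\varepsilon$. A *roster* is a list $T=(a_1,\dots,a_{s+2})$ of distinct actions. For $t\in(0,1)$, let message $i\in\{1,\dots,s\}$ induce $a_i$. Let message $0$ induce $a_{s+1}$ with probability $t$ and $a_{s+2}$ otherwise.

As $t$ increases, each state changes its best message at most once, and no two states change at the same $t$. Let $t$ run through a closed interval $I\subset(0,1)$, pausing at each change to move the indifferent state gradually. This gives a continuous *path* of Sender best responses. Let $\Omega_i(I)$ be the set of states that send $i$ along the whole path, and call the remaining states *movers*.

**Lemma 4.** *There are $\delta,c>0$ such that, for any fixed $I$ of length at most $\delta$, the following holds w.h.p. Every action $a$ that is a best response to a message $i$ somewhere on the path has $Y_a(\Omega_i(I))\ge cL$.*

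*Proof.* A state belongs to $\Omega_i(I)$ with probability at least a constant that depends only on $s$. By Lemma 3(i), w.h.p. $\max_aY_a(\Omega_i(I))\ge3cL$, with $c$ independent of $I$.

For any $\delta'>0$, w.h.p. there are at most $\delta'n$ movers, provided $\delta$ is small. Their contribution to $R_i(a)$ is a sum over an initial segment of those who enter and a final segment of those who leave, or an interpolation between two such sums. By the maximal Hoeffding inequality and a union bound over actions, w.h.p. all these contributions are at most
$$C\min\{\delta'n,\sqrt{\delta'n\log k}\}\le C\sqrt{\delta'}\,L$$
in absolute value. Choose $\delta'$ to make this at most $cL$. ∎

For such an interval, define a list $\Phi(T,I)$ as follows. Let $b$ be the best response to message $0$ at the start of the path. Stop at the first point where another action $b'$ is also a best response to message $0$. List the best responses to messages $1,\dots,s$ at that point, followed by $b$ and $b'$. Break any ties by an independent uniform ranking of $A$.

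Call the list *proper* if the stopping point exists and the entries are distinct. If $\Phi(T,I)=T$, the stopping point is a cheap-talk equilibrium.

**Lemma 5.** *Fix disjoint closed intervals $I,I'$ with lengths in $(0,\delta]$. For any given roster $T$, w.h.p. $\Phi(T,I)$ and $\Phi(T,I')$ are proper and differ in every position.*

*Proof.* We first make an observation that also applies to intervals that are single points. Let $Z_i$ consist of the states in $\Omega_i(I)$ that belong to $\Omega_l(I')$ for some $l\ne i$. Given the path over $I$, $u_R$ and the ranking, the types in $\Omega_i(I)$ are i.i.d. Each lies in $Z_i$ with the same fixed probability. This probability is positive, because the payoff from message $0$ can cross the best pure payoff between the two intervals in either direction. Lemmas 3(iii) and 4 give
$$Y_a(Z_i)/\sqrt n\to\infty\quad\text{in probability}\tag{1}$$
for any best response $a$ to message $i$ that is selected using only the path over $I$, $u_R$ and the ranking.

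*The stopping point exists.* Apply (1) with $i=0$ to the two endpoints of an interval. The best response to message $0$ at the right endpoint does not use $u_R$ on $Z_0$. By Lemma 3(ii), w.h.p. it differs from the one at the left endpoint.

*The entries are distinct.* For $i\le s$, the entries other than the $i$th do not use $u_R$ on $\Omega_i(I)$. By Lemmas 3(ii) and 4, w.h.p. they differ from the $i$th. The last two entries differ by definition.

*The two lists differ.* The last two entries of $\Phi(T,I')$ do not use $u_R$ on $Z_0$. So (1) and Lemma 3(ii) settle these positions.

For $1\le i\le s$, we have $Z_i\subseteq\Omega_0(I')$. Let $E_a$ be the event that $\Phi(T,I')$ is defined and has $a$ in position $i$ but not in the last two positions. Lowering $r_\omega(a)$ for $\omega\in Z_i$ only lowers $a$'s score at message $0$, so it preserves $E_a$. Harris's inequality, conditional on all other variables, and Chebyshev's inequality give
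$$\Pr\big(E_a\cap\{Y_a(Z_i)>K\sqrt n\}\big)\le C\Pr(E_a)/K^2.$$
Sum over the disjoint events $E_a$, let $K$ grow, and compare with (1). ∎

*Proof of Proposition 2.* Fix disjoint intervals $I_1,\dots,I_J$ as in Lemma 5. Split $A$ into $s+2$ nearly equal classes, and consider only rosters whose $i$th entry comes from the $i$th class. There are $(\nu+o(1))k^{s+2}$ of them, where $\nu=(s+2)^{-(s+2)}$. Let $X$ count the pairs $(T,j)$ with $\Phi(T,I_j)=T$.

The paths depend only on $u_S$. Relabeling the actions in $u_R$ and in the ranking preserves their distribution and relabels every list $\Phi$ in the same way. Hence, given $u_S$, all proper values of a list are equally likely. For two lists, all values with the same pattern of coincidences are equally likely. By Lemma 5, $\mathbb EX\to J\nu$.

To bound $\mathbb EX^2$, sort the pairs of rosters $(T,T')$ by the set of positions in which they agree. Disjoint pairs contribute at most $J^2\nu^2+o(1)$.

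Now fix a set of $m\ge1$ positions that includes position $i$. There are at most $k^{2s+4-m}$ pairs of rosters with this pattern. A pair of proper lists with this pattern has $(1+o(1))k^{2s+4-m}$ equally likely values. For a representative pair $(T,T')$, the contribution is therefore at most
$$(1+o(1))\sum_{j,j'}\Pr\big(\Phi(T,I_j)\text{ and }\Phi(T',I_{j'})\text{ agree in position }i\big).$$
By Lemma 5, w.h.p. each $j'$ is matched by at most one $j$. So the contribution is at most $J+o(1)$.

Chebyshev's inequality now gives
$$\Pr(X=0)\le\frac{2^{s+2}}{J\nu^2}+o(1).$$

An equilibrium with roster $T$ gives Sender at least $\sum_\omega\mu_0(\omega)\max_{i\le s}u_S(a_i,\omega)$. For a given roster, this converges in probability to $s/(s+1)>1-\varepsilon$. Given $u_S$, each pair $(T,j)$ is counted with probability at most $(1+o(1))k^{-s-2}$. So the expected number of counted pairs with payoff below $1-\varepsilon$ tends to zero. Since $J$ is arbitrary, the proposition follows. ∎

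#### A.3.3 Few actions, many states

**Proposition 3.** *If $k\ge15$ is fixed and $n\to\infty$, then w.h.p. some cheap-talk equilibrium gives Sender, in every state, a payoff within $\varepsilon$ of his ideal payoff in that state.*

Partition $A$ into $\{a_0\}$, $G_1$ and $G_2$, with $|G_i|=d_i+2$, $d_i\ge5$ and $|d_1-d_2|\le1$. Put
$$d=d_1+d_2=k-5,\qquad h=n^{-1/(d+4)}.$$
All claims below are for small enough $h$. For $i\in\{1,2\}$, let $i'$ denote the other index.

Let $V_i$ be the space of vectors that are supported on $G_i$ and sum to zero. It has dimension $d_i+1$. Let $\Pi_i$ be the orthogonal projection onto $V_i$. For a type $\theta$, write $\xi_i=\Pi_i\theta$ and $q_i=\xi_i/|\xi_i|$.

**Step 1: The base menu.**

Consider the unit vectors $p\in V_i$ whose largest coordinate on $G_i$, denoted $a(p)$, exceeds the others on $G_i$ by at least $h$. Let $P_i$ be a maximal $h$-separated set of such vectors.

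For every unit $q\in V_i$ and every $a$ that maximizes $q$ on $G_i$, some $p\in P_i$ has $a(p)=a$ and $|p-q|\le Ch$. To see this, normalize $q+10h\Pi_ie_a$ and use maximality. In particular, $ch^{-d_i}\le|P_i|\le Ch^{-d_i}$.

The *base messages* are $0$ and the elements of $P_1\cup P_2$. Their lotteries are
$$x_0=e_{a_0},\qquad x_p=(1-\varepsilon)e_{a(p)}+\varepsilon\Big(\frac{\mathbf 1_{G_i}}{|G_i|}+\frac pk\Big)\quad(p\in P_i).$$
Each $x_p$ puts probability at least $c$ on every action in $G_i$. Define
$$\varphi_i(\theta)=(1-\varepsilon)\max_{a\in G_i}\theta(a)+\varepsilon\Big(\frac{\theta\cdot\mathbf 1_{G_i}}{|G_i|}+\frac{|\xi_i|}k\Big)-\theta(a_0),$$
$$\Delta_p(\theta)=\varphi_i(\theta)-\theta\cdot(x_p-x_0).$$
Thus $\varphi_i$ is what type $\theta$ would gain over $x_0$ if the grid $P_i$ were infinitely fine, and $\Delta_p$ is his loss from using $p$ instead. Direct substitution gives
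$$\Delta_p(\theta)\ge\frac{\varepsilon}{2k}|\xi_i|\,|q_i-p|^2,\qquad\min_{p\in P_i}\Delta_p(\theta)\le Ch^2|\xi_i|.\tag{2}$$
The first inequality is an equality when $a(p)$ maximizes $\theta$ on $G_i$.

We will replace each $x_p$ with an *adjusted* lottery $\tilde x_p=x_p+y_p$, where $y_p\in V_i$ and $|y_p|\le Ch^3$. This changes payoffs by $O(h^3|\xi_i|)$. By (2), a type whose best adjusted lottery in $P_i$ is $\tilde x_p$ has $|q_i-p|\le Ch$.

Say that $\theta$ *points at* $p$ if $|\xi_i-(\theta\cdot p)p|<h(\theta\cdot p)/10$. In that case $|q_i-p|<h/10$, so $a(p)$ maximizes $\theta$ on $G_i$, and every other point of $P_i$ is at least $0.9h$ from $q_i$. By (2), $\tilde x_p$ is then the type's unique best adjusted lottery in $P_i$.

**Step 2: Tuning states.**

These states will be indifferent between $p$ and $0$. They give us continuous control over $R_p$.

Fix an orthonormal basis $b_0,\dots,b_{d_i}$ of $V_i$. For $p\in P_i$, let $v_0=0$ and let $v_1,\dots,v_{d_i}$ be an orthonormal basis of $V_i\cap p^\perp$. Fix a small constant $\eta>0$. For each $j=0,\dots,d_i$, select the first state that satisfies:

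(a) the pair $\big(\theta\cdot p,\ (\xi_i-(\theta\cdot p)p)/h\big)$ is within $\eta$ of $(1/20,\ v_j/400)$;

(b) $|\theta\cdot(x_p-x_0)|\le h^4$ and $\varphi_{i'}(\theta)\le-1/10$;

(c) $\Pi_ir$ is within $\eta$ of $b_j/(4\kappa)$ or of $-b_j/(4\kappa)$.

Condition (a) allows a volume of order $h^{d_i}$ for $\xi_i$. The first part of (b) confines the mean of $\theta$ on $G_i$ to an interval of length $2h^4$. The other requirements cost a constant factor. So each state qualifies with probability at least $ch^{d_i+4}\ge ch^{-5}/n$, and w.h.p. all these *tuning states* exist. By (a) and (b), they are distinct, and each points at its own $p$.

By (a), the vectors $\xi_i$ of the tuning states for $p$ form a square matrix whose smallest singular value is at least $ch$. By (b), some $y_p\in V_i$ with $|y_p|\le Ch^3$ therefore makes all of them exactly indifferent between $\tilde x_p$ and $x_0$. These two are their best base lotteries. We use these adjusted lotteries from now on.

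Define an initial strategy. Each tuning state sends its two best base messages with probability $1/2$ each. Every other state sends its best base message, with ties broken in a fixed order. By (c), there is a constant $\varrho>0$ such that changing the probabilities of the tuning states for $p$ can shift $\Pi_iR_p$ by any vector in $V_i$ of length at most $\varrho$.

**Lemma 6.** *W.h.p., the initial scores satisfy $|R_p|=o(h^{-d_{i'}})$, uniformly over $p\in P_i$, and $|R_0|=o(h^{-d})$.*

*Proof.* Only states with $|q_i-p|\le Ch$ send $p$. By Chernoff's inequality, w.h.p. there are at most $Cnh^{d_i}=Ch^{-d_{i'}-4}$ such states for every $p$.

The initial strategy depends only on the types and on the unordered pairs $\{r_\omega,-r_\omega\}$. Given these, the signs are independent and fair. By Hoeffding's inequality, w.h.p.
$$|R_p|\le h^{-d_{i'}/2-2}\log n\ \text{ for all }p,\qquad|R_0|\le h^{-d/2-2}\log n.$$
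The claim follows because $d_1,d_2>4$. ∎

**Step 3: Who is attracted by a new lottery.**

A *site* is a pair $(p_1,p_2)\in P_1\times P_2$. Fix one. Let $W$ be the orthogonal complement of $p_1,p_2$ in $V_1\oplus V_2$, identified isometrically with $\mathbb R^d$. The *local coordinates* of a type are $\hat\theta=(\alpha_1,\alpha_2,s_1,s_2,\zeta)\in\mathbb R^{k-1}$, where
$$\alpha_i=\frac{\theta\cdot(x_{p_i}-x_0)}{h^2},\qquad s_i=\theta\cdot p_i,\qquad\zeta=\frac1h\sum_i(\xi_i-s_ip_i).$$
Every vector $z$ whose entries sum to one can be written uniquely as
$$z=x_0+\sum_i\lambda_i(x_{p_i}-x_0)+h^2\sum_i\nu_ip_i+h\tau,\qquad\tau\in W.$$
With $\hat z=(\lambda_1,\lambda_2,\nu_1,\nu_2,\tau)$, we have
$$\theta\cdot(z-x_0)=h^2\,\hat\theta\cdot\hat z.$$
In these coordinates, $x_0$ is the origin and $x_{p_i}$ is the $i$th unit vector $f_i$. The adjusted lottery $\tilde x_{p_i}$ is $f_i+O(h)$.

Let $z^*=(\frac13,\frac13,1,1,0)$. Call $z$ *admissible* if $|\hat z-z^*|\le1/10$. Then $\lambda_1$, $\lambda_2$ and $1-\lambda_1-\lambda_2$ all exceed $1/10$, and $z$ is a lottery with full support.

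**Lemma 7.** *There is a constant $K$ such that every type who weakly prefers an admissible $z$ to all adjusted base lotteries belongs to the* zone
$$Z(p_1,p_2)=\{\theta:\ |\varphi_i(\theta)|\le Kh^2\text{ and }\Delta_{p_i}(\theta)\le Kh^2\text{ for }i=1,2\}.$$

*Proof.* Put $\Delta=\Delta_{p_1}+\Delta_{p_2}$. By (2), $|\xi_i-s_ip_i|\le|\xi_i||q_i-p_i|\le C\sqrt\Delta$. So the gain from $z$ over $x_0$ is at most
$$\sum_i\lambda_i(\varphi_i-\Delta_{p_i})+Ch^2+Ch\sqrt\Delta.$$
The gain from the best base lottery is at least $\max\{0,\varphi_1,\varphi_2\}-Ch^2$. Since all three weights exceed $1/10$, we have $\max\{0,\varphi_1,\varphi_2\}-\sum_i\lambda_i\varphi_i\ge\max_i|\varphi_i|/10$. Hence
$$\max_i|\varphi_i|+\Delta\le Ch^2+Ch\sqrt\Delta.$$
Both terms on the left are therefore $O(h^2)$. ∎

The linear map $\theta\mapsto(\theta(a_0),\hat\theta)$ has determinant of order $h^{-d-4}=n$, and $\hat\theta$ is bounded on the zone. For any fixed $K$, it follows that
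$$\Pr\big(\theta\in Z(p_1,p_2)\big)\le\frac Cn,\qquad\Pr\big(\theta\in Z(p_1,p_2),\ |\xi_i|\le t\big)\le\frac{Ct}n.\tag{3}$$
Likewise, $\hat\theta$ falls in any fixed ball close enough to the origin with probability at least $c/n$.

**Step 4: Sites where Sender is willing to mix.**

We now specify the types of $k$ states that will use an auxiliary message. Choose points $\hat\theta^0,\dots,\hat\theta^{k-1}$ in the cone $|\zeta|<\min\{s_1,s_2\}/10$ as follows.

- Let $\hat\theta^0=(1,0,1,1,0)$. It satisfies $\hat\theta\cdot z^*>\alpha_1>\max\{0,\alpha_2\}$.
- Let $\hat\theta^1=(-3,-3,1,1,0)$. It satisfies $\hat\theta\cdot z^*=0>\max\{\alpha_1,\alpha_2\}$.
- Let $\hat\theta^2,\dots,\hat\theta^{k-1}$ be a basis of the hyperplane $\hat\theta\cdot z^*=\alpha_1$, chosen close to its point $(3,0,1,1,0)$. They satisfy $\alpha_1>\max\{0,\alpha_2\}$.

Since $\hat\theta^1$ is not on that hyperplane, $\hat\theta^1,\dots,\hat\theta^{k-1}$ are linearly independent. Multiply all $k$ points by a small positive constant, and surround them with small disjoint balls $B_0,\dots,B_{k-1}$. These choices do not depend on $h$ or on the site.

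Types in these balls point at $p_1$ and $p_2$. After enlarging $K$, they also lie in the zone. If the balls are small enough, any choice of one type from each has the following properties.

1. The type in $B_1$ has $x_0$ as its unique best base lottery. The others have $\tilde x_{p_1}$.
2. Some admissible $z$ makes each type in $B_1,\dots,B_{k-1}$ indifferent between $z$ and its best base lottery, while the type in $B_0$ strictly prefers $z$.

Indeed, the $k-1$ indifference conditions are a small perturbation of a nonsingular linear system whose solution is $z^*$. All the other requirements are strict inequalities.

Say that the site *serves $p_1$* if exactly $k$ states have types in its zone, one in each ball. Define *serves $p_2$* by exchanging the indices. By property 1, no site does both.

Serving sites do not interfere with each other. A state in the zone of a serving site points at both members of that site, so it lies in the zone of no other serving site. By (b), tuning states lie in no zone at all.

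**Lemma 8.** *W.h.p., every $p\in P_i$ is served by at least $ch^{-d_{i'}}$ sites.*

*Proof.* Take $i=1$. The difficulty is that zones overlap where $|\xi_2|$ is small.

Let $t_*=h^{2-1/k}$. The expected number of states with $|\varphi_1|,|\varphi_2|\le Kh^2$ and $|\xi_2|<t_*$ is at most $Cnh^4t_*^{d_2+1}$. This is at most $Ch^{1/2}$, since $d\le2d_2+1$ and $d_2+1\le k/2$. So w.h.p. no zone contains a state with $|\xi_2|<t_*$, and we disregard such states below.

Fix $p_1$. For the moment, replace the $n$ types with a Poisson process that has the same mean measure. Let $t_0$ be a small constant, below all values of $s_2$ in the balls.

By (2), a type in $Z(p_1,p_2)$ has $|q_2-p_2|\le Ch/\sqrt{|\xi_2|}$. We can therefore choose $Q\subseteq P_2$ with $|Q|\ge ch^{-d_2}$ such that the sets
$$Z^+(p_2)=Z(p_1,p_2)\cap\{|\xi_2|\ge t_0\},\qquad p_2\in Q,$$
are disjoint. For the same reason, a type with $|\xi_2|\ge t_*$ belongs to at most $Ct_*^{-d_2/2}\le C|Q|h^{d_2/(2k)}$ of these zones.

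Count the pairs formed by a point with $t_*\le|\xi_2|<t_0$ and a $p_2\in Q$ whose zone contains it. By (3), the expected count is at most $Ct_0|Q|$, where $C$ does not depend on $t_0$. Choose $t_0$ to make this at most $|Q|/8$. By Chernoff's inequality and the bound on each point's contribution, the count is below $|Q|/2$ except with probability $\exp(-h^{-c})$.

Now consider, for each $p_2\in Q$, the event that $Z^+(p_2)$ contains one point in each ball and nothing else. These events have probability at least $c$. They are independent of each other and of the points just counted. So at least $c|Q|$ sites serve $p_1$, except with probability $\exp(-h^{-c})$.

Conditioning the process on having exactly $n$ points multiplies this probability by at most $C\sqrt n$. A union bound over $p_1$ completes the proof. ∎

**Step 5: Sites where Receiver is willing to mix.**

Fix a small constant $\gamma>0$ with $10\sqrt k\,\gamma\le\varrho$. For each $v\in\{\pm b_0,\dots,\pm b_{d_i}\}$, let
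$$w_v=\gamma\big(v+4\cdot\mathbf 1_{G_i}-4e_{a_0}\big).$$
Put $\bar r^1=2w_v$. Choose $\bar r^2,\dots,\bar r^{k-1}$ of length $\gamma$ so that $\mathbf 1,\bar r^1,\dots,\bar r^{k-1}$ is a basis of $\mathbb R^A$. Put $\bar r^0=-\frac12\sum_{j\ge1}\bar r^j$. For small $\gamma$, all the $\bar r^j$ lie in the interior of the centered cube of side $1/\kappa$.

At a site that serves $p\in P_i$, let $r^j$ be the vector $r_\omega$ of the state in $B_j$. Say that the site has *class $v$* if each $r^j$ is within a small fixed distance of $\bar r^j$. Choose that distance so that the classes are disjoint and there are $\beta_j\in(0,1)$, close to $1/2$, with
$$r^0+\sum_{j\ge1}\beta_jr^j\in\mathbb R\mathbf 1,\qquad|\beta_1r^1-w_v|\le\frac{\gamma}{2\sqrt k}.\tag{4}$$

Given the types, serving sites involve disjoint sets of states. Each has class $v$ with probability at least $c$, independently across sites. By Lemma 8 and Chernoff's inequality, w.h.p. every $p\in P_i$ is served by at least $N_i=\lfloor ch^{-d_{i'}}\rfloor$ sites of every class.

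To *activate* such a site, add a message that induces the lottery $z$ from Step 4. The state in $B_0$ sends it for sure, and the state in $B_j$ sends it with probability $\beta_j$. By Step 4 and Lemma 7, Sender still best responds in every state, whichever sites are activated.

By (4), Receiver is indifferent among all actions at the new message. Up to multiples of $\mathbf 1$, activation adds $\beta_1r^1$ to $R_p$ and subtracts it from $R_0$. No other score changes.

**Step 6: Completing the equilibrium.**

*Proof of Proposition 3.* Work on the intersection of the high-probability events above. For each $p\in P_i$, activate $N_i$ sites that serve $p$, one at a time. If the current value of $\Pi_iR_p$ is $X$, use a class $v$ with $v\cdot X\le-|X|/\sqrt k$. No class runs out. By (4), the new value $X'$ satisfies
$$|X'-X|\le2\gamma,\qquad|X'|^2\le|X|^2-\frac{\gamma|X|}{\sqrt k}+4\gamma^2.$$
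If $|X|\ge8\sqrt k\,\gamma$, the length falls by at least $\gamma/(4\sqrt k)$. Otherwise $|X'|\le10\sqrt k\,\gamma$. The initial length is $o(N_i)$ by Lemma 6, so the final length is at most $\varrho$.

Use the tuning states to set $\Pi_iR_p=0$. Receiver is now indifferent among the actions in $G_i$ at message $p$.

It remains to check her inequalities. For $a\in G_i$ and $a'\notin G_i$, each activation for $p$ raises $R_p(a)-R_p(a')$ by at least $2\gamma$. The total increase of $2\gamma N_i$ exceeds the initial error of $o(N_i)$ and the $O(1)$ effect of tuning. So $\tilde x_p$ is a best response.

Similarly, every activation raises $R_0(a_0)-R_0(a)$ by at least $2\gamma$ for each $a\ne a_0$. There are at least $ch^{-d}$ activations. The initial error is $o(h^{-d})$, and tuning changes $R_0$ by $O(|P_1|+|P_2|)=o(h^{-d})$. So $x_0$ is a best response.

We have an equilibrium that uses $O(h^{-d})=o(n)$ messages. Every action has probability at least $1-\varepsilon$ under some base lottery, so Sender loses at most $\varepsilon$ in every state. ∎

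### A.4 Proof of Theorem 2

#### A.4.1 Four or more actions

Fix an action $a$ and three other actions $b_1,b_2,b_3$. For a type $\theta$, put
$$\ell=\big(\theta(a)-\theta(b_1),\ \theta(b_1)-\theta(b_2),\ \theta(b_2)-\theta(b_3)\big).$$
When $\ell_3>0$, put $y=(\ell_1,\ell_2)/\ell_3$. The density of $y$ is bounded above and away from zero on the square $D=[0,1/10]^2$.

For a smooth function $f$ supported in the interior of $D$, define $g_f(\theta)=\ell_3f(y)$ if $\ell_3>0$, and $g_f(\theta)=0$ otherwise. Let
$$\Gamma(f)=\frac1{\sqrt n}\sum_\omega r_\omega(a)\,\nabla g_f(\theta_\omega)\in\mathbb R^A.$$
We measure Hessians in the Frobenius norm.

**Lemma 9.** *For every $K>0$, w.h.p. there is an $f$ with $|\nabla^2f|\le1$ such that $\Gamma(f)$ has $a$-coordinate equal to $K$ and all other coordinates at most $K/2$. It can be selected using only $u_S$ and $u_R(a,\cdot)$.*

*Proof.* Fix a nonzero smooth $\psi$, supported inside the unit square, with $|\nabla^2\psi|\le1$. Divide $D$ into squares of side $l$. For a square $Q$ with lower corner $y^Q$, let $\psi_Q(y)=l^2\psi((y-y^Q)/l)$. On $Q$,
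$$\nabla g_{\psi_Q}=l\,\big[(\partial_1\psi)v_1+(\partial_2\psi)v_2+O(l)\big],$$
where
$$v_1=e_a-e_{b_1}-y_1^Q(e_{b_2}-e_{b_3}),\qquad v_2=e_{b_1}-e_{b_2}-y_2^Q(e_{b_2}-e_{b_3}).$$
Call $Q$ *good* if $\Gamma(\psi_Q)/l^2$ is within $0.1$ of $v_1$. Its $a$-coordinate is then at least $0.9$ and its other coordinates are at most $0.2$.

Passing to subsequences, we may assume that $n\sum_\omega\mu_0(\omega)^2\in[1,\kappa]$ converges. For fixed $l$, the vectors $\Gamma(\psi_Q)/l^2$ then converge to independent centered Gaussians. The functions $\partial_1\psi$ and $\partial_2\psi$ are linearly independent, so the coefficients of $v_1$ and $v_2$ have a covariance matrix that is uniformly bounded and nondegenerate. Hence there is a $q>0$ such that, for all small $l$, each square is good with limiting probability at least $2q$. The limiting probability that a fraction at least $q$ of the squares are good thus tends to one as $l\to0$.

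Fix $J$ and choose small sides $l_1>\dots>l_J$. Let them decrease so fast that the Hessian of any sum of distinct functions $\psi_Q$ from earlier levels varies by at most $1$ on each square of the current level. With probability as close to one as we wish, a fraction at least $q$ of the squares are good at every level.

Put $T=1+\sqrt{6J/q}$, and build a function level by level. Let $H_j$ be its Hessian after level $j$, with $H_0=0$. At level $j$, add $\psi_Q$ for every good square on which $|H_{j-1}|\le T$ throughout. By induction, $|H_j|\le T+1$ everywhere.

Since $\nabla^2\psi_Q$ integrates to zero and $H_{j-1}$ varies by at most $1$ on $Q$, the average of $|H_j|^2$ over $D$ grows by at most $3$ per level. A square that fails the Hessian test has $|H_{j-1}|\ge T-1$ throughout. So the fraction that fail is at most $3J/(T-1)^2=q/2$.

Each level therefore uses at least $cl_j^{-2}$ squares and adds at least $c$ to the $a$-coordinate of $\Gamma$. Dividing the final function by $T+1$ gives a Hessian of at most $1$ and an $a$-coordinate of at least $c\sqrt J$. The other coordinates are at most $2/9$ of this one. Take $J$ large and scale down. ∎

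*Proof of Theorem 2(i).* For each $a$, let $g^a=g_f$ with $f$ from Lemma 9, and with $f=0$ if the construction fails. As a function of $\ell$, $g^a$ is homogeneous of degree one. Its Hessian annihilates $\ell$ and is at most $C/|\ell|$. So
$$\Psi^a(\theta)=C_0|\ell|+g^a(\theta)$$
is convex for a constant $C_0$ that does not depend on $K$. Its gradient is uniformly bounded and has entries that sum to zero. For a small constant $\delta$, the vector $\mathbf 1/k+\delta\nabla\Psi^a(\theta_\omega)$ is therefore a lottery. The resulting outcome $\pi^a$ is truthful, because convexity and homogeneity give
$$\theta\cdot\nabla\Psi^a(\theta)=\Psi^a(\theta)\ge\theta\cdot\nabla\Psi^a(\theta').$$

Let $\pi$ put weight $1-\varepsilon$ on Sender's ideal outcome and weight $\varepsilon/k$ on each $\pi^a$. This outcome is truthful and yields at least $U^I-\varepsilon$.

Expand the obedience sum $\sum_\omega\pi(a|\omega)(r_\omega(a)-r_\omega(a'))$. Two terms matter: $g^a$ paired with $r(a)$, and $g^{a'}$ paired with $r(a')$. By Lemma 9, w.h.p. they contribute at least $(\varepsilon\delta/k)(K-K/2)\sqrt n$. Every other term has bounded coefficients that are independent of the payoffs they multiply. Those terms are $O_P(\sqrt n)$, uniformly in $K$. Taking $K$ large makes $\pi$ obedient with probability as close to one as we wish. ∎

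#### A.4.2 Two or three actions

*Proof of Theorem 2(ii).* Constants in this proof do not depend on $\varepsilon$.

First, w.h.p. $U^P\ge U^I-\varepsilon$. To see this, recommend Receiver's ideal action with probability $\varepsilon$ and Sender's otherwise. W.h.p. the first part adds at least $c\varepsilon n$ to each obedience sum, while the second adds $O_P(\sqrt n)$.

It therefore suffices to bound the probability that some truthful and obedient $\pi$ yields at least $U^I-2\varepsilon$. For such a $\pi$, let
$$g_a(\omega)=\pi(a|\omega)-1\{\omega\in\Omega_a^A\}.$$
W.h.p., Sender's two highest payoffs are within $\sqrt\varepsilon$ of each other in at most $C\sqrt\varepsilon\,n$ states. Hence
$$\sum_\omega|g_a(\omega)|\le C\sqrt\varepsilon\,n.\tag{5}$$

If $k=3$, order the states by the angle of the projection of $\theta_\omega$ onto $\mathbf 1^\perp$. A truthful outcome maximizes $\theta_\omega\cdot x$ over the convex hull of its own lotteries. So it moves monotonically around the boundary of that hull, whose perimeter is at most that of $\Delta A$. If $k=2$, order the states by Sender's payoff difference. A truthful outcome then changes at most once. The ideal outcome is also truthful, so in both cases $g_a$ has total variation at most $C$ along an order that depends only on $u_S$.

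Cut this order into $B=\lceil\varepsilon^{-1/2}\rceil$ nearly equal blocks. Let $\Lambda$ be the largest absolute partial sum of $r_\omega(a)-r_\omega(a')$ within a block, over all blocks and all $a,a'$. The maximal Hoeffding inequality gives
$$\Pr(\Lambda>B^{-1/4}\sqrt n)\le CB\exp(-c\sqrt B).$$

By summation by parts, the absolute sum of $g_a(\omega)(r_\omega(a)-r_\omega(a'))$ over a block is at most $\Lambda$ times the minimum of $|g_a|$ on the block, plus $2\Lambda$ times the variation of $g_a$ on the block. By (5), the minima add up to at most $C$. So do the variations. Obedience therefore implies
$$Y_a(\Omega_a^A)-Y_{a'}(\Omega_a^A)\ge-C\Lambda\quad\text{for all }a\ne a'.$$

By the central limit theorem, the probability that any of these differences lies in $[-CB^{-1/4}\sqrt n,0]$ is at most $CB^{-1/4}+o(1)$. If they are all positive, then $A$ is self-enforcing, which has probability at most $k^{-k}$. The share we want is thus at most
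$$k^{-k}+CB\exp(-c\sqrt B)+CB^{-1/4}+o(1).$$
Take $\varepsilon$ small. ∎

### A.5 Proof of Theorem 3

Let $a\in S$ and $a'\in S'$, where the sets have fixed sizes. Suppose that a state belongs to $\Omega_a^S\setminus\Omega_{a'}^{S'}$ with positive probability. By Lemma 3(i) and (iii), the sum over this difference for the best response to $\Omega_a^S$ is much larger than $\sqrt n$. By Lemma 3(ii), the sum for the best response to $\Omega_{a'}^{S'}$ is $O_P(\sqrt n)$. So w.h.p. the two best responses differ. This applies when $a=a'$ and $S'\not\subseteq S$. It also applies when $a\ne a'$ and the sets are equal, or are disjoint with at least two elements each.

Fix sizes $s_1,\dots,s_m\ge2$, and count ordered tuples of distinct self-enforcing sets of these sizes. Sort the tuples by their pattern of overlaps, and use the relabeling symmetry from Proposition 2.

A pattern that involves $t$ actions has at most $k^t$ instances. Given the required coincidences among best responses, their labels are correct with probability $(1+o(1))k^{-t}$. If two sets overlap, the pattern requires a coincidence that has vanishing probability, so it contributes $o(1)$ to the expected count. If the sets are disjoint, w.h.p. all best responses are distinct, so the contribution tends to $\prod_j1/s_j!$.

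These limits are the joint factorial moments of independent Poisson variables with means $1/s!$. This proves convergence for any finite set of sizes.

By Lemma 1, the expected number of self-enforcing sets larger than $s$ is at most $\sum_{t>s}1/t!$. So the size of the largest one converges in distribution to $s^*$. Babbling always provides a set of size one.

Finally, for a given set of size $s$, Sender's payoff converges in probability to $s/(s+1)$. The bound in Lemma 1 holds conditionally on $u_S$. Hence the expected number of self-enforcing sets of size $s$ whose payoff is more than $\varepsilon$ from $s/(s+1)$ tends to zero. The claim about $U^{\rm part}$ follows. ∎

### A.6 Proof of Theorem 4

We use one result of Kamenica and Lin (2025, Lemma 2 and Proposition 1): outside a null set of environments, if $U^P=U^C$, then some partitional equilibrium attains $U^P$.

Let $S$ be the self-enforcing set of such an equilibrium. Fix two states $\omega_1,\omega_2$. Let $B$ be the set of actions that are optimal for Receiver at some belief on these two states.

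No $b\in B$ can be strictly better for Sender than all of $S$ in both states. Otherwise, as in Kamenica and Lin's perturbation argument, a committed Sender could split off a small mass with a belief that induces $b$. Receiver's other best responses are strict and would not change, so his payoff would rise.

Fix $S$ with $|S|=s$, and condition on $u_R$ and on Sender's payoffs from $S$. This determines $B$ and whether $S$ is self-enforcing. Each $b\in B\setminus S$ beats $S$ in both states independently, with probability
$$X_s=\prod_{i=1,2}\Big(1-\max_{a\in S}u_S(a,\omega_i)\Big).$$
This variable is positive, and its distribution depends only on $s$. By Lemma 1 and $\binom ks k^{-s}\le1/s!$, for every $N$,
$$\Pr(U^P=U^C)\le\Pr(|B|<N)+\sum_{s\ge1}\frac1{s!}\,\mathbb E\big[(1-X_s)^{\max\{N-s,0\}}\big].$$
Nothing on the right depends on $n$ or on the prior. The first term tends to zero as $k\to\infty$, by Lemma 2. The second tends to zero as $N\to\infty$, by dominated convergence. ∎
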